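\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{exs}[defi]{Examples}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\spn}[1]{\langle#1\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Discrete Weierstrass-type representations by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

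\begin{abstract}
Discrete linear Weingarten surfaces of Bryant or Bianchi type are known to arise from discrete holomorphic functions. We show that all discrete L-isothermic surfaces do. Those with a given Gauss map are all sums of the known representations if and only if the Gauss map satisfies an explicit nonresonance condition, and we determine the optimal number of summands. Under the same condition, a nonlinear superposition locally yields all discrete isothermic surfaces and $\Omega$-surfaces, including the non-tubular linear Weingarten surfaces of every type.
\end{abstract}

\maketitle

\section{Introduction}

A discrete holomorphic function, in the cross ratio sense of \cite{BP}, can be turned into a discrete surface in several ways. Such Weierstrass-type representations are known for
\begin{itemize}
\item discrete minimal surfaces \cite{BP} and discrete surfaces of constant mean curvature (cmc) $1$ in hyperbolic space \cite{HJ},
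\item discrete linear Weingarten surfaces of Bryant or Bianchi type (BrLW and BiLW surfaces) \cite{HRSY,RY},
\item discrete cmc surfaces in Euclidean space, by loop group factorisation \cite{Ho,HKY}, and in isotropic space \cite{CH},
\item discrete isothermic surfaces with a family of spherical parameter lines \cite{HS}.
\end{itemize}

Pember, Polly and Yasumoto \cite{PPY} explained the first two items by means of Laguerre geometry. In each case the surface is L-isothermic, and its lightlike Gauss map is given by a discrete holomorphic function $\phi$. They deduced that every discrete BrLW or BiLW surface is locally obtained from such a function \cite[Thm 4.11]{PPY}. It envelops a sphere congruence $\Phi(t)P\Phi(t)^*/\det\Phi(t)$, where $P$ is a constant Hermitian matrix and the frame $\Phi(t)$ is built from $\phi$ and a real parameter $t$.

All of these results concern surfaces that satisfy a curvature equation or have special parameter lines. Our aim is to dispense with such conditions. We do so by keeping $\phi$ fixed and superposing the congruences for different values of $t$, much as one expands a function in squared eigenfunctions in soliton theory. The starting point is the relation between L-isothermic surfaces and the Moutard equation, for which see \cite{Sz} in the smooth case and \cite{BS} in the discrete case.

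In Section \ref{sec:prelim}, we fix notation for Moutard nets, their flat connections and discrete holomorphic functions.

In Section \ref{sec:tools}, we describe the L-isothermic surfaces with a given Gauss map by a linear space. We then introduce \emph{nonresonance}. This condition is automatic if the edge labels of different strips are distinct. For a net of constant cross ratio in the $2$- or $3$-sphere, it says only that no parameter line immediately retraces an edge. We also record a closed formula for iterated Darboux transforms.

In Section \ref{sec:rep}, we prove the representations. On a rectangle with $M\times N$ faces, the formula
\[
x=P_0+\sum_{a=1}^{\kappa}\frac{\Phi(t_a)P_a\Phi(t_a)^*}{\det\Phi(t_a)}
\]
yields all L-isothermic surfaces with Gauss map $\phi$, for some $\kappa$, if and only if $\phi$ is nonresonant. The parameters $t_a$ can be prescribed. The optimal $\kappa$ is $\lfloor (M+N)/4\rfloor+1$ for generic $\phi$ and never exceeds $\lfloor (M+N)/2\rfloor+1$ (Theorem \ref{thm:rect}). On $\Z^2$ the sum becomes a convergent series (Theorem \ref{thm:series}). With residues in place of values, we represent every discrete L-isothermic surface on $\Z^2$, resonant or not (Theorem \ref{thm:res}). Finally, a nonlinear superposition of $2(M+N)$ of the same congruences yields every nonresonant discrete isothermic surface, $\Omega$-surface and non-tubular linear Weingarten surface on a rectangle (Theorem \ref{thm:omega} and Corollary \ref{cor:lw}). Here nonresonance cannot be dropped and linear growth of the number of terms is necessary, but we do not determine the best constant.

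\section{Preliminaries}\label{sec:prelim}

Our domain $\Sigma$ is $\Z^2$ or a rectangle in $\Z^2$ with $M\times N$ faces, $M,N\ge1$. Faces are written $(ijkl)$ in cyclic order. For maps $r$ and $f$ on $\Sigma$, with $r$ real valued, we put
\[
df_{ij}=f_i-f_j,\qquad [r,f]_{ij}=r_if_j-r_jf_i .
\]
A \emph{strip} is the set of edges joining two adjacent coordinate lines. An \emph{edge-labelling} $m$ assigns a nonzero real number to each strip, and we require $m_{ij}\ne m_{il}$ on each face. A \emph{staircase} is a shortest edge path between opposite corners of a rectangle. It has
\[
n=M+N
\]
edges, one in each strip. We number its vertices $0,\dots,n$ and write $m_v=m_{v-1,v}$.

We identify $\R^{3,1}$ with the Hermitian $2\times2$ matrices, so that $(X,X)=-\det X$, and write $e_0$ for the identity matrix. Let $W=\R^{3,1}\oplus U$ be an orthogonal sum, where $U$ is finite dimensional and nondegenerate. For $W=\R^{3,1}$, $\R^{4,1}$ and $\R^{4,2}$, the quadric $\cQ$ of null lines is the $2$-sphere, the $3$-sphere and the Lie quadric, respectively.

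A \emph{Moutard net} with edge-labelling $m$ is a map $\xi:\Sigma\to W$ such that
\begin{equation}\label{eq:moutard}
(\xi_i,\xi_i)=0,\qquad (\xi_i,\xi_j)=\frac1{m_{ij}},\qquad \xi_k-\xi_i=\alpha(\xi_j-\xi_l),
\end{equation}
with a real number $\alpha$ for each face $(ijkl)$. The maps $\spn\xi:\Sigma\to\cQ$ are the \emph{discrete isothermic nets} \cite{BS,BCHPR}, under the usual regularity assumption that no two vertices of a face are orthogonal. Pairing the last equation with $\xi_j$ gives
\begin{equation}\label{eq:alpha}
\alpha\,(\xi_j,\xi_l)=\frac1{m_{ij}}-\frac1{m_{il}}\neq0 .
\end{equation}
Hence any three vertices of a face determine the fourth.

The sum of $[r,\xi]$ around a face is $(r_i-r_k+\alpha(r_j-r_l))(\xi_j-\xi_l)$. So $[r,\xi]$ is closed if and only if $r$ solves the \emph{Moutard equation}
\begin{equation}\label{eq:scalar}
r_k-r_i=\alpha(r_j-r_l).
\end{equation}
If $dx=[r,\xi]$ and $dx'=[r',\xi]$ on an edge, and $h=(x,\xi)$, $h'=(x',\xi)$, then
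\begin{equation}\label{eq:green}
(x_i,\xi_j)=h_j-\frac{r_j}{m_{ij}},\qquad d(x,x')=[r,h']+[r',h].
\end{equation}
The second identity follows from the first and $d(x,x')_{ij}=(dx_{ij},x'_j)+(x_i,dx'_{ij})$.

The orthogonal maps
\begin{equation}\label{eq:Gamma}
\Gamma(t)_{ij}w=w+t\left(\frac{(\xi_i,w)}{1-t/m_{ij}}\,\xi_j-(\xi_j,w)\,\xi_i\right)
\end{equation}
satisfy $\Gamma(t)_{ji}=\Gamma(t)_{ij}^{-1}$, and their product around each face is the identity, see \cite[Lemma 3.7]{BHR} and \cite[Sect 4]{BCHPR}. We fix a base vertex $o$ and define $T(t)$ by $T(t)_o=1$ and $T(t)_j=T(t)_i\Gamma(t)_{ij}$. The \emph{parallel sections} of $\Gamma(t)$ are the maps $y=T(t)^{-1}p$ with $p\in W$. By \eqref{eq:Gamma}, for $t\neq m_{ij}$,
\begin{equation}\label{eq:parallel}
y_i=\Gamma(t)_{ij}y_j\quad\Longleftrightarrow\quad dy_{ij}=t[h,\xi]_{ij},\ \text{ where } h=(y,\xi).
\end{equation}
We call $t\in\R$ \emph{admissible} if it is neither $0$ nor a label.

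A map $\phi:\Sigma\to\C$ is \emph{discrete holomorphic} if on each face its four values are distinct and
\[
\frac{(\phi_i-\phi_j)(\phi_k-\phi_l)}{(\phi_j-\phi_k)(\phi_l-\phi_i)}=\frac{m_{il}}{m_{ij}} .
\]
In \cite{PPY} these cross ratios are negative; their sign plays no role here. Put $s=(\phi,1)^\top$. Then $G=\spn{ss^*}$ is spanned by a Moutard net $\xi=\rho\,ss^*$ in $\R^{3,1}$, with $\rho$ real, and up to a rotation all Moutard nets in $\R^{3,1}$ arise in this way \cite[Sect 3.2]{PPY}. The matrix
\[
B(t)_{ij}=1-\frac{t}{m_{ij}(\phi_i-\phi_j)}\begin{pmatrix}\phi_i&-\phi_i\phi_j\\ 1&-\phi_j\end{pmatrix}
\]
fixes $s_j$ and multiplies $s_i$ by $1-t/m_{ij}$. Therefore $\adj B_{ij}=B_{ji}$ and $\Gamma_{ij}X=B_{ij}XB_{ij}^*/\det B_{ij}$, where $t$ is treated as a real variable. Solving $\Phi_j=B(t)_{ji}\Phi_i$, $\Phi_o=1$, along any path, we get
\begin{equation}\label{eq:bryant}
T(t)^{-1}P=\frac{\Phi(t)P\Phi(t)^*}{\det\Phi(t)} .
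\end{equation}

\section{Discrete L-isothermic surfaces and Darboux transforms}\label{sec:tools}

\subsection{The space of L-isothermic sphere congruences}

In Laguerre geometry, a map $x:\Sigma\to\R^{3,1}$ is a discrete sphere congruence. A discrete Legendre immersion $L=x+G$ consists of affine null lines such that adjacent lines meet, and $G$ is its lightlike Gauss map. By \cite[Prop 3.8]{PPY}, $L$ is \emph{L-isothermic} if and only if $x$ and a lift $g$ of $G$ can be chosen planar and edge-parallel with
\[
\zeta_{ij}=\tfrac12(g_i+g_j)\wedge dx_{ij}
\]
closed. As usual, the edges of $x$ are assumed to be nonzero, and the four values of $G$ on a face distinct. The following is a form of the Moutard description of these surfaces, compare \cite{BS}.

\begin{lem}\label{lem:Liso}
$L$ is L-isothermic if and only if $L=x+\spn\xi$, where $\xi$ is a Moutard net in $\R^{3,1}$ and $dx=[r,\xi]$ for a nowhere vanishing function $r$.
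\end{lem}

\begin{proof}
Let $dx_{ij}=\lambda_{ij}dg_{ij}$, so that $\zeta_{ij}=-\lambda_{ij}g_i\wedge g_j$. A closed nowhere zero $1$-form with values in $G_i\wedge G_j$ equals $-\xi_i\wedge\xi_j$ for a Moutard lift $\xi$ of $G$ \cite[Thm 3.6]{BCHPR}. Writing $\xi=-rg$, we find $\lambda_{ij}=r_ir_j$, that is, $dx=[r,\xi]$.

Conversely, $g=-\xi/r$ satisfies $dx_{ij}=r_ir_jdg_{ij}$. So adjacent lines of $L$ meet, and $\zeta_{ij}=-\xi_i\wedge\xi_j$ is closed. By \eqref{eq:moutard} and \eqref{eq:scalar}, the four values of $g$ on a face are affinely dependent. Hence $g$ and $x$ are planar.
\end{proof}

\begin{defi}
Let $\phi$ be discrete holomorphic with Moutard lift $\xi$. We denote by $\cX$ the vector space of all $x:\Sigma\to\R^{3,1}$ with $dx=[r,\xi]$ for some function $r$, the \emph{potential} of $x$. We call $x$ \emph{regular} if $r$ has no zeros, and \emph{elementary with parameter $t$} if $r=(p,T(t)\xi)$ for some $p\in\R^{3,1}$ and a real $t$ that is not a label.
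\end{defi}

Two Moutard lifts of $G$ have proportional labellings, so their ratio depends only on the parity of the vertex. Thus $\cX$ depends only on $\phi$. Its regular elements give precisely the L-isothermic surfaces with Gauss map $G$. The potential determines $x$ up to translation. By \eqref{eq:scalar}, it can be prescribed freely on a staircase, or on the two coordinate axes through $o$.

The elementary congruences are those of \cite{PPY}. For $t=0$ they are the minimal, maximal and isotropic minimal surfaces of \cite[Sect 4.1]{PPY}. For $t\ne0$ they are, by \eqref{eq:parallel}, the translates of the congruences \eqref{eq:bryant}. The BrLW and BiLW surfaces are the intersections of the envelopes of \eqref{eq:bryant} with hyperbolic and de Sitter space \cite[Prop 4.2, Lemma 4.8]{PPY}.

\subsection{Resonance}

A \emph{curve} with labels $m_1,\dots,m_n$ is a sequence of nonzero null vectors $\xi_0,\dots,\xi_n\in W$ with $(\xi_{v-1},\xi_v)=1/m_v$. Along a curve we put $T(t)_v=\Gamma(t)_{01}\cdots\Gamma(t)_{v-1,v}$. Each factor has a simple pole at its label, with
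\begin{equation}\label{eq:residue}
\Res_{t=m_{ij}}\Gamma(t)_{ij}=-m_{ij}^2\,(\xi_i,\cdot)\,\xi_j .
\end{equation}

\begin{defi}
A curve is \emph{nonresonant} if, for each label $m$, the order of the pole of $T(t)_n$ at $t=m$ equals the number of edges labelled $m$. A Moutard net or discrete holomorphic function on a rectangle is nonresonant if it is so along a staircase. On $\Z^2$ we require this for all rectangles.
\end{defi}

The inverse of $T(t)_n$ is its adjoint, so it has the same pole orders. By \eqref{eq:residue}, a curve is nonresonant if and only if
\begin{equation}\label{eq:nonres}
\bigl(\Gamma(m)_{v-1,v-2}\cdots\Gamma(m)_{u+1,u}\,\xi_{u-1},\ \xi_v\bigr)\ne0
\end{equation}
whenever $u<v$, $m_u=m_v=m$ and no edge in between is labelled $m$. In particular, subcurves of a nonresonant curve are nonresonant.

In a rectangle, the strips labelled $m$ are parallel, and $\Gamma(m)$ is defined and invertible on the edges of the other direction. By flatness, the pole order at $m$ can be read off along any coordinate line that crosses these strips. So the choice of staircase is irrelevant, and nonresonance passes to subrectangles.

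\begin{exs}\label{exs:res}\leavevmode
\begin{enumerate}[1)]
\item If different strips have different labels, then every Moutard net is nonresonant.
\item If the labels are constant in each direction, then \eqref{eq:nonres} reads $(\xi_{v-2},\xi_v)\neq0$ along the coordinate lines. In the $2$- or $3$-sphere this means that the two points are distinct.
\item Fix any edge-labelling of a rectangle. The parallelogram net with edges $m_{ij}^{-1/2}\in\C$ is discrete holomorphic. Hence all staircase values $(\phi_0,\dots,\phi_n)\in\C^{n+1}$ outside a proper algebraic subset extend to a discrete holomorphic function. Given $\phi_0,\dots,\phi_{v-1}$, condition \eqref{eq:nonres} excludes at most one value of $\phi_v$. So nonresonant discrete holomorphic functions exist for every labelling.
\end{enumerate}
\end{exs}

For a fixed labelling, we say that a property is \emph{generic} if it holds for all staircase values outside a proper real algebraic subset of $\C^{n+1}$.

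\subsection{The Darboux transform}\label{sec:darboux}

Let $\xi$ be a Moutard net or a curve in $W$. A null parallel section of $\Gamma(t)$ spans a Darboux transform of $\spn\xi$ \cite{HHP,HJ,BCHPR}. The superposition of several such transforms is a reduction of the vectorial Moutard transformation of Nimmo and Schief \cite{NS}, see also \cite{Do}. We derive the properties that we need, because we have to know exactly where it is defined.

Let $K$ be even, let $t_1,\dots,t_K$ be distinct and admissible, and let $y^a$ be a nonzero null parallel section of $\Gamma(t_a)$. At each vertex we define a column $h$, a skew-symmetric matrix $\Theta$ and a linear map $Z:\R^K\to W$ with columns $z^a$ by
\[
h^a=(y^a,\xi),\qquad \Theta^{ab}=\frac{(y^a,y^b)}{t_a-t_b}\quad(a\ne b),\qquad z^a=\frac{y^a}{t_a} .
\]
Let $S=\operatorname{diag}(1/t_a)$ and let $Z^\top$ be the adjoint of $Z$. For $w\in W$ and $t\in\R^\times\cup\{\infty\}$ different from all $t_a$, put $\eta(t,w)=(S-1/t)^{-1}Z^\top w$. We say that the transform is \emph{defined} at a vertex if $\Theta$ is invertible there. In that case we set
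\begin{equation}\label{eq:darboux}
R(t)w=w+Z\Theta^{-1}\eta(t,w),\qquad \hat\xi=R(\infty)\xi=\xi+Z\Theta^{-1}h .
\end{equation}
Expanding the product, and using $Z^\top Z=\Theta S-S\Theta$ and $\Theta^\top=-\Theta$, we obtain
\begin{equation}\label{eq:key}
\bigl(R(t)w,R(t')w'\bigr)=(w,w')+\Bigl(\frac1{t'}-\frac1t\Bigr)\,\eta(t,w)^\top\Theta^{-1}\eta(t',w').
\end{equation}
In particular, $R(t)$ is orthogonal and $\hat\xi$ is null.

\begin{lem}\label{lem:darboux}\leavevmode
\begin{enumerate}[(a)]
\item Let the transform be defined at $i$, and let $(ij)$ be an edge. It is defined at $j$ if and only if $\lambda_{ij}:=m_{ij}(\hat\xi_i,R(m_{ij})_i\xi_j)\ne0$. In this case
\[
\lambda_{ij}\hat\xi_j=R(m_{ij})_i\xi_j,\qquad(\hat\xi_i,\hat\xi_j)=\frac1{m_{ij}},\qquad R(t)_i\Gamma(t)_{ij}=\hat\Gamma(t)_{ij}R(t)_j ,
\]
where $\hat\Gamma$ is given by \eqref{eq:Gamma} for $\hat\xi$.
\item Let the transform be defined at the vertices $i,j,l$ of a face. It is defined at $k$ if and only if $(\hat\xi_j,\hat\xi_l)\ne0$. In this case $\hat\xi$ is a Moutard net on that face.
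\item Let the transform by $y^1,\dots,y^{K_1}$ be defined at a vertex, and denote its map \eqref{eq:darboux} by $R_1(t)$. Transform the result by the sections $R_1(t_b)y^b$, $b>K_1$. This second transform is defined at the vertex if and only if the transform by $y^1,\dots,y^K$ is, and its map $R_2(t)$ then satisfies $R(t)=R_2(t)R_1(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the identity $\det(\Theta+ab^\top-ba^\top)=(1+b^\top\Theta^{-1}a)^2\det\Theta$ for invertible skew-symmetric $\Theta$ and columns $a,b$.

(a) By \eqref{eq:green} and \eqref{eq:parallel},
\[
Z_j=Z_i-\xi_jh_i^\top+\xi_ih_j^\top,\qquad \Theta_j=\Theta_i-h_ih_j^\top+h_jh_i^\top,\qquad \eta(m_{ij},\xi_j)_i=h_j .
\]
So \eqref{eq:key} gives $\lambda:=\lambda_{ij}=1+h_i^\top\Theta_i^{-1}h_j$, and $\det\Theta_j=\lambda^2\det\Theta_i$. Suppose $\lambda\neq0$ and put $\omega=\Theta^{-1}h$. The displayed formulas imply
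\[
\lambda\omega_j=\Theta_i^{-1}h_j,\qquad \Theta_j\omega_i=\lambda h_i,\qquad Z_j\omega_i=\hat\xi_i-\lambda\xi_i .
\]
Hence $\lambda\hat\xi_j=\lambda\xi_j+Z_j\Theta_i^{-1}h_j=\xi_j+Z_i\Theta_i^{-1}h_j$. This proves the first two equations.

For the third, let $z$ be $\Gamma(t)$-parallel and put $\beta=t(z,\xi)$, $\eta=\eta(t,z)$ and $u=\Theta^{-1}\eta$. Then $dz=[\beta,\xi]$, and $d\eta=[\beta,h]$ by \eqref{eq:green}. For $\hat z=R(t)z=z+Zu$, equation \eqref{eq:key} gives
\[
\hat\beta:=t(\hat z,\hat\xi)=\beta-\eta^\top\omega=\beta+h^\top u .
\]
It follows that $\lambda\hat\beta_j=\beta_j+h_j^\top u_i$ and $\Theta_jdu_{ij}=\hat\beta_ih_j-\lambda\hat\beta_jh_i$, that is, $du=[\hat\beta,\omega]$. Therefore
\[
d\hat z_{ij}=dz_{ij}+dZ_{ij}u_i+Z_jdu_{ij}=\hat\beta_i\xi_j-\lambda\hat\beta_j\xi_i+Z_j(\hat\beta_i\omega_j-\hat\beta_j\omega_i)=[\hat\beta,\hat\xi]_{ij}.
\]
By \eqref{eq:parallel}, $\hat z$ is $\hat\Gamma(t)$-parallel.

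(b) The entries of $h$ solve \eqref{eq:scalar}, so $\Theta_k=\Theta_i+\alpha(h_jh_l^\top-h_lh_j^\top)$. By (a), \eqref{eq:key} and \eqref{eq:alpha},
\[
\lambda_{ij}\lambda_{il}(\hat\xi_j,\hat\xi_l)=(\xi_j,\xi_l)\,(1+\alpha h_l^\top\Theta_i^{-1}h_j),
\]
which proves the first claim. By (a), $\hat\Gamma(t)$ is then flat. Differentiating at $t=0$ gives $(\hat\xi_k-\hat\xi_i)\wedge(\hat\xi_j-\hat\xi_l)=0$.

(c) Split $Z$, $\Theta$ and $\eta=\eta(t,w)$ into blocks. By \eqref{eq:key}, the corresponding quantities for the second transform and the vector $R_1(t)w$ are
\[
\hat Z=Z_2-Z_1\Theta_{11}^{-1}\Theta_{12},\qquad\hat\Theta=\Theta_{22}-\Theta_{21}\Theta_{11}^{-1}\Theta_{12},\qquad\hat\eta=\eta_2-\Theta_{21}\Theta_{11}^{-1}\eta_1 .
\]
Block elimination gives $\det\Theta=\det\Theta_{11}\det\hat\Theta$ and $Z\Theta^{-1}\eta=Z_1\Theta_{11}^{-1}\eta_1+\hat Z\hat\Theta^{-1}\hat\eta$.
\end{proof}

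\section{Discrete Weierstrass-type representations}\label{sec:rep}

\subsection{Discrete L-isothermic surfaces on rectangles}

Let $\phi$ be discrete holomorphic on a rectangle. We fix a staircase, take its first vertex as base vertex, and identify potentials with their values $r\in\R^{n+1}$ on it. Define a linear map $J$ of $\R^{n+1}$ by $Jr=(x,\xi)$, where $dx=[r,\xi]$ and $x_0=0$. Explicitly,
\[
(Jr)_v=\sum_{u=1}^v(r_u\xi_{u-1}-r_{u-1}\xi_u,\ \xi_v).
\]
So $J$ is lower triangular, with diagonal $0,1/m_1,\dots,1/m_n$. Put $\nu_v(t)=T(t)_v\xi_v$ and
\[
\cB=\{(p,\xi):p\in\R^{3,1}\},\qquad \cB_K=\cB+J\cB+\dots+J^{K-1}\cB,\qquad\cB_0=0 .
\]
Applying \eqref{eq:parallel} to $T(t)^{-1}p$, we see that $h=(p,\nu(t))$ satisfies $h=(p,\xi)+tJh$. Thus
\begin{equation}\label{eq:resolvent}
(p,\nu(t))=(1-tJ)^{-1}(p,\xi).
\end{equation}

Let $t_1,\dots,t_K$ be distinct real numbers that are not labels, and let $q(\tau)=\prod_a(1-t_a\tau)$. The polynomials $q(\tau)/(1-t_a\tau)$ form a basis of the polynomials of degree less than $K$. So the potentials of the sums of elementary congruences with these parameters form the space
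\begin{equation}\label{eq:krylov}
\sum_{a=1}^K(1-t_aJ)^{-1}\cB=q(J)^{-1}\cB_K .
\end{equation}
We define $\kappa=\kappa(\phi)$ as the least $K$ with $\cB_K=\R^{n+1}$, if there is one. In the language of linear systems theory \cite{Ka}, this is the controllability index of $(J,\cB)$.

For $c\in\R^{n+1}$ put $F_c(t)=\sum_vc_v\nu_v(t)$. By \eqref{eq:resolvent},
\begin{equation}\label{eq:dual}
c^\top\cB_K=0\quad\Longleftrightarrow\quad F_c(t)=O(t^K)\text{ at }t=0 .
\end{equation}
In the Hermitian model we have
\[
\nu_v=\rho_v\frac{\sigma_v\sigma_v^*}{\pi_v},\quad\text{where}\quad C_v=B_{01}\cdots B_{v-1,v},\quad \sigma_v=C_vs_v,\quad \pi_v=\det C_v=\prod_{u=1}^v\Bigl(1-\frac t{m_u}\Bigr).
\]

\begin{lem}\label{lem:upper}
If $\phi$ is nonresonant, then the functions $\nu_0,\dots,\nu_n$ are linearly independent, and $\lfloor n/4\rfloor+1\le\kappa\le\lfloor n/2\rfloor+1$.
\end{lem}

\begin{proof}
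Let $v\geq1$, and let $\ell$ be the number of $u\le v$ with $m_u=m_v$. The coefficient of $(t-m_v)^{-\ell}$ in $T(t)_v$ is nonzero. By \eqref{eq:residue} its kernel is $\xi_{v-1}^\perp$, which does not contain $\xi_v$. So $\nu_v$ has a pole of order $\ell$ at $m_v$, whereas $\nu_0,\dots,\nu_{v-1}$ have poles of order at most $\ell-1$ there. Since $\nu_0\neq0$, this proves independence.

The lower bound holds because $\dim\cB_K\le4K$. For the upper bound write $s_{v+1}=a_vs_v+b_vs_{v-1}$. Since $\sigma_{v+1}=C_vs_{v+1}$, we have
\begin{equation}\label{eq:thiele}
\sigma_0=s_0,\qquad\sigma_1=s_1,\qquad\sigma_{v+1}=a_v\sigma_v+b_v(1-t/m_v)\sigma_{v-1}.
\end{equation}
This is the recurrence of Thiele's continued fraction, and it shows that $\deg\sigma_v\le v/2$. The same argument for the reversed staircase shows that $\sigma'_v=B_{n,n-1}\cdots B_{v+1,v}s_v$ has degree at most $(n-v)/2$. As $\adj(C_n)\sigma_v=\pi_v\sigma'_v$, the function
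\[
F_c\,\adj(C_n)^*=\sum_vc_v\rho_v\,\sigma_v(\sigma_v')^*
\]
is a polynomial of degree at most $n/2$. So if $F_c=O(t^K)$ with $K>n/2$, then $F_c=0$, and hence $c=0$. Now apply \eqref{eq:dual}.
\end{proof}

\begin{lem}\label{lem:generic}
For every edge-labelling, $\kappa=\lfloor n/4\rfloor+1$ for generic $\phi$.
\end{lem}

\begin{proof}
Let $K=\lfloor n/4\rfloor+1$, so that $4K\ge n+1$. By \eqref{eq:dual}, $\cB_K=\R^{n+1}$ means that the functions $\sigma_v\sigma_v^*/\pi_v$ are linearly independent modulo $t^K$. This is a maximal rank condition on a matrix that is rational in the real and imaginary parts of $\phi_0,\dots,\phi_n$. It therefore suffices to verify it for one choice of these values.

Let $\mathcal U\subset\C^{n+1}$ be the open set where $\phi_{v-1}\ne\phi_v$ for all $v$ and $(C_n)_{22}$ vanishes at no label. Nonresonance means that $C_n(m)\ne0$ for each label $m$, and a M\"obius transformation of $\phi$ conjugates $C_n$. So $\mathcal U$ is nonempty and consists of nonresonant data. Put
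\[
\tau=1/t,\qquad\chi(\tau)=\det(\tau-J)=\tau\prod_{v=1}^n(\tau-1/m_v),\qquad\cA=\C[\tau]/(\chi).
\]
To a point of $\mathcal U$ we assign the class $f\in\cA$ that satisfies $f(0)=\phi_0$ and agrees with $(C_n)_{12}/(C_n)_{22}$ at the other roots of $\chi$, counted with multiplicity. Then
\begin{equation}\label{eq:regular}
(1,-f)\,C_v/\pi_v\quad\text{has no pole at any label}.
\end{equation}
For $v=n$ this follows from $\det C_n=\pi_n$. For $v<n$ use $C_v/\pi_v=(C_n/\pi_n)B_{n,n-1}\cdots B_{v+1,v}$.

\emph{The map $\mathcal U\to\cA$ is open.} We first show that it is injective. The class $f$ determines $\phi_0$. Suppose that $\phi_0,\dots,\phi_{v-1}$ are known. Then so is the value of the row $(1,-f)C_{v-1}/\pi_{v-1}$ at $t=m_v$. This value is nonzero, because together with the row $(0,1)C_{v-1}$ it forms a matrix of determinant $1$. It annihilates $s_v$, by \eqref{eq:regular} and $C_{v-1}s_v=C_vs_v$. So it determines $\phi_v$. Our map is thus an injective holomorphic map between spaces of dimension $n+1$, and hence open.

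\emph{For $f$ in a dense subset of $\cA$, the elements}
\begin{equation}\label{eq:span}
\tau^j,\quad\tau^jf,\quad\tau^j\bar f,\quad\tau^jf\bar f\qquad(0\le j<K)
\end{equation}
\emph{span $\cA$.} Here the bar conjugates coefficients. Replace $\bar f$ by an independent element $f'\in\cA$. The resulting elements span $\cA$ when $f=\tau^K$ and $f'=\tau^{2K}$. So some maximal minor is a nonzero polynomial in $(f,f')$, and it cannot vanish identically on the real form $f'=\bar f$ of $\cA^2$.

We can therefore choose a point of $\mathcal U$ for which \eqref{eq:span} spans $\cA$. Let $c^\top\cB_K=0$ and put $\tilde F(\tau)=F_c(1/\tau)/\tau$. By \eqref{eq:resolvent},
\[
(p,\tilde F)=c^\top(\tau-J)^{-1}(p,\xi).
\]
So $H=\chi\tilde F$ is a Hermitian polynomial of degree at most $n$. The eigenvalue $0$ of $J$ is simple and the image of $J$ is $\{r_0=0\}$. Hence the pole of $\tilde F$ at $\tau=0$ is at most simple, with residue in $\R\xi_0$. Together with \eqref{eq:regular}, this shows that $(1,-f)\tilde F$ has no finite poles. Thus, in $\cA$,
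\[
H_{12}=fH_{22},\qquad H_{21}=\bar fH_{22},\qquad H_{11}=f\bar fH_{22}.
\]
By \eqref{eq:dual}, $\tilde F=O(\tau^{-K-1})$ at infinity. So the functional $g\mapsto\sum\Res\, gH_{22}/\chi$ on $\cA$, where the sum is over the roots of $\chi$, annihilates the elements \eqref{eq:span}. It is therefore zero, and $\chi$ divides $H_{22}$. Then $\chi$ divides $H$, so $H=0$, and $c=0$ by Lemma \ref{lem:upper}.
\end{proof}

By \eqref{eq:krylov}, $\kappa$ is the optimal number of summands when the parameters are prescribed. Choosing the parameters to suit the surface does not lower it.

\begin{lem}\label{lem:lower}
If $\phi$ is nonresonant, then some regular $x\in\cX$ is not a translate of a sum of fewer than $\kappa$ elementary congruences, whatever their parameters.
\end{lem}

\begin{proof}
Let $\mathcal Y=\{r:Jr\in\cB\}$. Suppose that $r\in\mathcal Y$ lies in the space \eqref{eq:krylov} for some $K<\kappa$. As $q(0)=1$ and $\deg q\le K$, we have $q(J)r-r\in\cB_K$. So $r\in\cB_{\kappa-1}$. It is thus enough to find a potential in $\mathcal Y\setminus\cB_{\kappa-1}$ that has no zeros on $\Sigma$.

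Take $r'\notin\cB_{\kappa-1}$. Since $\R^{n+1}=\cB+J\cB_{\kappa-1}$, there is $r''\in\cB_{\kappa-1}$ with $r'-r''\in\mathcal Y$. Hence $\mathcal Y\not\subset\cB_{\kappa-1}$.

The space $\mathcal Y$ consists of the potentials of those $x\in\cX$ for which $(x,\xi)$ vanishes on the staircase. The function $(x,\xi)$ solves \eqref{eq:scalar} when $x$ is constant or parallel, and these span $\cX$ by Lemma \ref{lem:upper}. So $\mathcal Y$ is the same space of potentials for all staircases. Given a vertex $i$, choose a staircase through it and put $x_i=0$, $r_i=1$. By \eqref{eq:green}, we can choose the other values of $r$ on this staircase successively so that $(x,\xi)=0$. Thus $r\mapsto r_i$ is nonzero on $\mathcal Y$. The claim follows because $\mathcal Y$ is not a finite union of proper subspaces.
\end{proof}

\begin{lem}\label{lem:obstruction}
If $\phi$ is resonant, then there is a nonzero linear functional on the space of potentials that vanishes on all elementary congruences.
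\end{lem}

\begin{proof}
Let \eqref{eq:nonres} fail for $u<v$. On the vertices $u,\dots,v-1$, let $y$ be the $\Gamma(m)$-parallel section with $y_u=\xi_{u-1}$. Put $y=0$ on the rest of the staircase, and let $h'=(y,\xi)$. Orthogonal null vectors in $\R^{3,1}$ are proportional, so $y_{v-1}\in\R\xi_v$. Consequently $dy=m[h',\xi]$ holds on the edges $(u-1,u)$ and $(v-1,v)$, and hence on all edges of the staircase.

For $x=T(t)^{-1}p$ and $h=(p,\nu(t))$, equation \eqref{eq:green} gives $d(x,y)=(t-m)[h,h']$. Since $y_0=y_n=0$, the functional $r\mapsto\sum_{w=1}^n[r,h']_{w-1,w}$ vanishes on $h$. It is nonzero, as the coefficient of $r_{u-1}$ is $1/m$.
\end{proof}

Equation \eqref{eq:krylov} and the four lemmas prove our first theorem.

\begin{thm}\label{thm:rect}
Let $\phi$ be a discrete holomorphic function on a rectangle with $M\times N$ faces, and let $n=M+N$. Suppose that $\phi$ is nonresonant. Then
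\[
\lfloor n/4\rfloor+1\le\kappa\le\lfloor n/2\rfloor+1,
\]
with equality on the left for generic $\phi$. For any distinct admissible $t_1,\dots,t_\kappa$, the elements of $\cX$ are exactly the maps
\begin{equation}\label{eq:sum}
x=P_0+\sum_{a=1}^{\kappa}\frac{\Phi(t_a)P_a\Phi(t_a)^*}{\det\Phi(t_a)}
\end{equation}
with constant Hermitian matrices $P_a$. In particular, every discrete L-isothermic surface with lightlike Gauss map $G=\spn{ss^*}$ is $x+G$ for such an $x$. The number $\kappa$ cannot be lowered, even if $x$ is regular and the $t_a$ may depend on $x$.

If $\phi$ is resonant, then the regular $x\in\cX$ outside a hyperplane are not of the form \eqref{eq:sum} with any number of summands.
\end{thm}

\begin{rem}
The upper bound is attained as well. Let $N=1$, let $M$ be even, and let all strips have different labels. Take the staircase that starts along the bottom row, put $\phi_0=\phi_2=\dots=\phi_M$, and choose the other values generically. By \eqref{eq:thiele}, the functions $\nu_0,\nu_2,\dots,\nu_M$ take values in $\R\xi_0$. So a nontrivial combination of them is $O(t^{M/2})$, and $\kappa=M/2+1=\lfloor n/2\rfloor+1$.
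\end{rem}

\begin{rem}
Let $g$ be the lift of $G$ with $(g,e_0)=-1$. The surface in Euclidean space $e_0^\perp$ defined by $x+G$ is $x+(x,e_0)g$, which is linear in $x$. So \eqref{eq:sum} is a Minkowski sum of circular nets with a common Gauss map.
\end{rem}

\subsection{Discrete L-isothermic surfaces on the whole lattice}

Now let $\Sigma=\Z^2$. We write $x^0\in\cX$ for a discrete minimal surface with potential $(e_0,\xi)$. This potential has no zeros.

\begin{thm}\label{thm:series}
Let $\phi:\Z^2\to\C$ be discrete holomorphic. If $\phi$ is nonresonant, then every $x\in\cX$ has an expansion
\[
x=P_0+\sum_{a=1}^{\infty}\frac{\Phi(t_a)P_a\Phi(t_a)^*}{\det\Phi(t_a)},
\]
with admissible $t_a$, that converges absolutely at each vertex. If $\phi$ is resonant, then some regular $x\in\cX$ has no such expansion.
\end{thm}

\begin{proof}
Let $\phi$ be nonresonant. Exhaust $\Z^2$ by rectangles $\Sigma_0\subset\Sigma_1\subset\cdots$, each obtained from the previous one by adding one strip. Fix a norm on $\R^{3,1}$. Suppose that $x\in\cX$ vanishes on $\Sigma_{b-1}$. We claim that on $\Sigma_b$ it is a finite sum of a constant and parallel sections whose maximum norms on $\Sigma_{b-1}$ add up to less than $2^{-b}$.

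Let $m$ be the label of the new strip, and let $\ell$ be the number of strips of $\Sigma_b$ with this label. Let $y(t)$ be the parallel section with a fixed value $p$ at a corner of $\Sigma_b$ that lies in $\Sigma_{b-1}$. On $\Sigma_b$ the limit $x'=\lim_{t\to m}(t-m)^\ell y(t)$ exists, and it vanishes on $\Sigma_{b-1}$. By nonresonance, $x'\neq0$ for a suitable $p$. By \eqref{eq:scalar}, the elements of $\cX$ over $\Sigma_b$ that vanish on $\Sigma_{b-1}$ form a line. So after scaling $p$ we have $x=x'$ on $\Sigma_b$.

There are only countably many labels, so we can take $t$ admissible and arbitrarily close to $m$. Then $(t-m)^\ell y(t)$ is arbitrarily small on $\Sigma_{b-1}$, and its difference from $x$ is arbitrarily small on $\Sigma_b$. Expand this difference by Theorem \ref{thm:rect}, using fixed parameters that are admissible on $\Z^2$ and a fixed linear right inverse of the map $(P_a)\mapsto x$. The terms are again arbitrarily small, which proves the claim.

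Given any $x\in\cX$, we first match it on $\Sigma_0$ by Theorem \ref{thm:rect}, and then apply the claim to the successive remainders. The resulting series converges absolutely to $x$ at each vertex, and we collect its constant terms in $P_0$.

Now let $\phi$ be resonant on some rectangle. The functional of Lemma \ref{lem:obstruction} vanishes on all convergent series of the stated form, and on $x^0$. Potentials extend from the rectangle to $\Z^2$, so it is nonzero on some $x\in\cX$. Finally, $x+cx^0$ is regular for all but countably many $c\in\R$.
\end{proof}

To include the resonant case, we take residues at the labels. For a strip $\mathcal S$, let $\Sigma_{\mathcal S}$ be the set of vertices that $\mathcal S$ separates from $o$. Let $(ij)$ be the edge of $\mathcal S$ on a coordinate axis through $o$, with $j\in\Sigma_{\mathcal S}$. Let $\Phi_{\mathcal S}$ be the frame $\Phi$ formed with base vertex $i$. We define
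\begin{equation}\label{eq:xS}
x^{\mathcal S}=\Res_{t=m_{ij}}\frac{\Phi_{\mathcal S}(t)\,\xi_i\,\Phi_{\mathcal S}(t)^*}{\det\Phi_{\mathcal S}(t)}\quad\text{on }\Sigma_{\mathcal S},\qquad x^{\mathcal S}=0\quad\text{elsewhere}.
\end{equation}

\begin{thm}\label{thm:res}
Let $\phi:\Z^2\to\C$ be any discrete holomorphic function. The elements of $\cX$ are exactly the maps
\[
x=P_0+c_0x^0+\sum_{\mathcal S}c_{\mathcal S}\,x^{\mathcal S},
\]
where the Hermitian matrix $P_0$ and the real numbers $c_0,c_{\mathcal S}$ are arbitrary and uniquely determined by $x$. The sum is finite at each vertex. Hence every discrete L-isothermic surface on $\Z^2$ arises in this way from a discrete holomorphic function.
\end{thm}

\begin{proof}
The function under the residue in \eqref{eq:xS} is the parallel section $y(t)$ with $y(t)_i=\xi_i$. Taking residues in \eqref{eq:parallel}, we see that $\Res y(t)$ lies in $\cX$, with potential $\Res t(y(t),\xi)$. The strips that cross $\mathcal S$ have labels different from $m_{ij}$. So $y(t)$ is regular at $t=m_{ij}$ on the coordinate line through $i$ that runs along $\mathcal S$, and both residues vanish on that line. Cutting them off outside $\Sigma_{\mathcal S}$ therefore preserves the equation $dx=[r,\xi]$. Thus $x^{\mathcal S}\in\cX$.

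Since $y(t)_j=\xi_i/(1-t/m_{ij})$, the potential of $x^{\mathcal S}$ at $j$ is $-m_{ij}\ne0$. On the coordinate axes it vanishes except at $j$ and beyond. So, given $x\in\cX$, its potential at $o$ determines $c_0$, and its potential along the four half axes successively determines the $c_{\mathcal S}$. The remainder has zero potential on the axes and is therefore constant.
\end{proof}

\subsection{Discrete isothermic, \texorpdfstring{$\Omega$}{Omega}- and linear Weingarten surfaces}

We return to a general space $W=\R^{3,1}\oplus U$. The curves with labels $m_1,\dots,m_n$ form a manifold $\cC_n$. Indeed, $\cC_0$ is the cone of nonzero null vectors, and replacing $\xi_n$ by $\spn{\xi_n}$ identifies $\cC_n$ with an open subset of $\cC_{n-1}\times\cQ$. We first show that the transforms of Subsection \ref{sec:darboux} connect any two nonresonant curves.

\begin{prop}\label{prop:transitive}
Let $\xi,\xi'\in\cC_n$ be nonresonant, and let $D\subset\R$ be finite. There are distinct admissible $t_1,\dots,t_{2n}\notin D$, nonzero null vectors $p=(p^1,\dots,p^{2n})$ and $A\in O(W)$ with the following properties. The transform of $\xi$ by the sections $y^a=T(t_a)^{-1}p^a$ is defined at all vertices, $A\hat\xi=\xi'$, and the map $(p,A)\mapsto A\hat\xi\in\cC_n$ is a submersion at this point.
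\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ the claim holds because $O(W)$ acts transitively on $\cC_0$.

Let $n\ge1$ and $m=m_n$. Apply the induction hypothesis to $D\cup\{m\}$ and the curves without their last vertex. This gives parameters $t_1,\dots,t_{2n-2}$, which stay fixed, and a point $(p_*,A_*)$, with maps $R_*(t)$. For $\gamma\in\cC_{n-1}$ near the truncation of $\xi$, for $\Lambda\in\cQ$ and for $(p,A)$ near $(p_*,A_*)$, put
\[
\Psi(\gamma,\Lambda,p,A)=\bigl(A\hat\gamma,\ AR(m)_{n-1}\Lambda\bigr)\in\cC_{n-1}\times\cQ,
\]
where $\hat\gamma$ and $R$ belong to the transform of $\gamma$ with initial values $p$. This map is smooth. At the truncation of $\xi$ and $(p_*,A_*)$, it takes the value $\xi'$ when $\Lambda$ is spanned by
\[
\tilde\xi=\bigl(A_*R_*(m)_{n-1}\bigr)^{-1}\xi'_n .
\]
We shall construct a transform by two sections that moves $\spn{\xi_n}$ close to $\spn{\tilde\xi}$ and hardly moves the other vertices.

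\emph{Step 1: a null vector $q$.} Let $\ell_v$ be the number of $u\le v$ with $m_u=m$. Put $\ell=\ell_{n-1}$ and
\[
E=\lim_{t\to m}(t-m)^\ell\, T(t)_{n-1}^{-1}.
\]
By \eqref{eq:residue} and the nonresonance of $\xi$, the linear functional $(\xi_n,E\,\cdot)$ is nonzero. By Lemma \ref{lem:darboux}(a), the corresponding limit for $\xi'$ is $A_*R_*(m)_{n-1}E\,R_*(m)_0^{-1}A_*^{-1}$. So $(\tilde\xi,E\,\cdot)$ is nonzero by the nonresonance of $\xi'$. The null cone is not contained in two hyperplanes. Hence there is a null vector $z$ such that $q=Ez$ is orthogonal to neither $\xi_n$ nor $\tilde\xi$. The vector $q$ is a limit of null vectors, so it is null.

\emph{Step 2: a transform with parameters near $m$.} Let $q'$ be null with $(q,q')=-1$, let $t_\pm=m\pm\epsilon$, and put
\[
y^+=T(t_+)^{-1}z,\qquad y^-=T(t_-)^{-1}T(t_-)_{n-1}q' .
\]
For these two sections, \eqref{eq:darboux} gives the curve $\gamma^\epsilon$ and the maps $R^\epsilon$ with
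\begin{align*}
\gamma^\epsilon&=\xi+\frac{2\epsilon}{(y^+,y^-)}\left(\frac{(y^+,\xi)}{t_-}\,y^--\frac{(y^-,\xi)}{t_+}\,y^+\right),\\
R^\epsilon(m)w&=w-\frac{2m}{(y^+,y^-)}\left(\frac{(y^+,w)}{t_-}\,y^-+\frac{(y^-,w)}{t_+}\,y^+\right).
\end{align*}
Both expressions are unchanged when $y^+$ or $y^-$ is rescaled. At a vertex $v\le n-1$ we may therefore use
\[
\bar y^+_v=\epsilon^{\ell_v}y^+_v,\qquad\bar y^-_v=\epsilon^{\ell-\ell_v}y^-_v,
\]
which are analytic in $(\epsilon,q')$ near $\epsilon=0$.

Consider the product $(\bar y^+,\bar y^-)$ at $\epsilon=0$. At the vertex $n-1$ it equals $(q,q')=-1$. It does not change across an edge with $m_v\neq m$, because $\Gamma(m)$ is orthogonal there. If $m_v=m$, then \eqref{eq:residue} gives
\[
\bar y^+_v=-m^2(\xi_v,\bar y^+_{v-1})\,\xi_{v-1},\qquad \bar y^-_{v-1}=m^2(\xi_{v-1},\bar y^-_v)\,\xi_v ,
\]
so the product changes sign. It is thus $\pm1$ at all vertices $v\le n-1$.

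Consequently the transform is defined at these vertices for small $\epsilon\ne0$. Moreover, $\gamma^\epsilon\in\cC_{n-1}$ and $\Lambda^\epsilon=\spn{R^\epsilon(m)_{n-1}\xi_n}$ extend analytically to $\epsilon=0$. The curve $\gamma^0$ is the truncation of $\xi$, for every $q'$. The map $R^0(m)_{n-1}$ is $-1$ on $\spn{q,q'}$ and $+1$ on its orthogonal complement.

The null lines that are not orthogonal to $q$ form an affine space, by stereographic projection from $\spn q$. On this space, $R^0(m)_{n-1}$ acts as the reflection in the point $\spn{q'}$. So $q'\mapsto\Lambda^0$ is a diffeomorphism onto the affine space. In particular $\Lambda^0=\spn{\tilde\xi}$ for one value $q'=q'_*$.

\emph{Step 3: conclusion.} Consider the maps
\begin{equation}\label{eq:family}
(q',p,A)\mapsto\Psi(\gamma^\epsilon,\Lambda^\epsilon,p,A).
\end{equation}
For $\epsilon=0$ the value at $(q'_*,p_*,A_*)$ is $\xi'$. There the first component is independent of $q'$ and submersive in $(p,A)$, and the second is submersive in $q'$. So the map is a submersion at this point. By the implicit function theorem, for small $\epsilon\ne0$ it takes the value $\xi'$ at a nearby point where it is still a submersion. We fix such an $\epsilon$, so small that $t_\pm$ are admissible and lie outside $D\cup\{t_1,\dots,t_{2n-2}\}$.

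By Lemma \ref{lem:darboux}(a) and (c), the two successive transforms combine, on the vertices $0,\dots,n-1$, to a single transform of $\xi$ by $2n$ sections. Its initial values $y_0^\pm$ and $R^\epsilon(t_a)_0^{-1}p^a$ depend smoothly on $(q',p)$. In terms of this transform, the second component of \eqref{eq:family} is $\spn{AR(m)_{n-1}\xi_n}$. Since $(\xi'_{n-1},\xi'_n)\ne0$, Lemma \ref{lem:darboux}(a) shows that, near our point, the transform is also defined at the vertex $n$ and \eqref{eq:family} equals $A\hat\xi\in\cC_n$. The submersion \eqref{eq:family} thus factors through the map in the statement, which is therefore a submersion too.
\end{proof}

We apply this to the Moutard lift $\xi$ of a discrete holomorphic function, regarded as a net in $W$. Then $\Gamma(t)$ is the identity on $U$. So the null parallel sections are the maps $x^a+c^a$ with
\begin{equation}\label{eq:data}
x^a=\frac{\Phi(t_a)P_a\Phi(t_a)^*}{\det\Phi(t_a)},\qquad c^a\in U\text{ constant},\qquad(c^a,c^a)=\det P_a .
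\end{equation}
The $x^a$ are the summands of \eqref{eq:sum}, and \eqref{eq:darboux} becomes
\begin{equation}\label{eq:nonlinear}
\hat\xi=\xi+\sum_{a=1}^K\frac{\omega^a}{t_a}(x^a+c^a),\qquad\text{where}\qquad\sum_{b\ne a}\frac{(x^a,x^b)+(c^a,c^b)}{t_a-t_b}\,\omega^b=(x^a,\xi).
\end{equation}

\begin{thm}\label{thm:omega}
Let $\phi$ be a discrete holomorphic function on a rectangle with $M\times N$ faces. If the linear system in \eqref{eq:nonlinear} is nonsingular at every vertex, then $\spn{\hat\xi}$ is a discrete isothermic net in $\cQ$ with the edge-labelling of $\phi$.

Conversely, every nonresonant discrete isothermic net in $\cQ$ on this rectangle is, up to $O(W)$, given by \eqref{eq:data} and \eqref{eq:nonlinear} with $K=2(M+N)$ and distinct admissible $t_a$. For $\phi$ one may take any nonresonant discrete holomorphic function with the same edge-labelling.
\end{thm}

\begin{proof}
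The first statement follows from Lemma \ref{lem:darboux}(a) and (b).

Let $\xi'$ be a nonresonant Moutard net in $W$. A suitable $\phi$ exists by Examples \ref{exs:res}. Proposition \ref{prop:transitive} provides data such that the transform is defined on a staircase and satisfies $A\hat\xi=\xi'$ there. The parallel sections extend to the rectangle.

Suppose that the transform is defined, with $A\hat\xi=\xi'$, at the vertices $i,j,l$ of a face. Then $(\hat\xi_j,\hat\xi_l)=(\xi'_j,\xi'_l)\ne0$ by \eqref{eq:alpha}. By Lemma \ref{lem:darboux}(b), the transform is defined at $k$, and $\hat\xi$ is a Moutard net on this face. Three vertices determine the fourth, so $A\hat\xi_k=\xi'_k$. Starting from the staircase, we reach every vertex in this way.
\end{proof}

A discrete $\Omega$-surface $L$ envelops an isothermic net $\spn{\xi'}$ in the Lie quadric. We assume the regularity conditions of \cite[Sect 3]{BHR}, and call $L$ nonresonant if $\xi'$ can be chosen nonresonant. In Lie sphere geometry the $L_i$ are null planes in $\R^{4,2}$, and $L$ is recovered from $\xi'$ and a single contact element by
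\[
L_j=\spn{\xi'_j}\oplus\bigl(L_i\cap\spn{\xi'_j}^\perp\bigr).
\]
A discrete linear Weingarten surface in a space form satisfies $a_2K_{\mathrm{ext}}+2a_1H+a_0=0$ for its mixed area curvatures. It is \emph{non-tubular} if $a_1^2\neq a_0a_2$. Every non-tubular one is an $\Omega$-surface \cite[Thm 2.8, Cor 3.4]{BHR}. Taking $W=\R^{4,1}$ and $W=\R^{4,2}$ in Theorem \ref{thm:omega}, we obtain the following.

\begin{cor}\label{cor:lw}
On any rectangle, the following surfaces arise from a discrete holomorphic function by \eqref{eq:data} and \eqref{eq:nonlinear}, provided that they are nonresonant:
\begin{itemize}
\item all discrete isothermic surfaces in the $3$-sphere, up to a M\"obius transformation;
\item all discrete $\Omega$-surfaces, and so all non-tubular discrete linear Weingarten surfaces in Riemannian and Lorentzian space forms, as envelopes of $\spn{\hat\xi}$ up to a Lie sphere transformation.
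\end{itemize}
\end{cor}

\begin{rem}
Nonresonance cannot be omitted from Theorem \ref{thm:omega}. Take a curve $\xi'_0,\dots,\xi'_8$ in $\R^{4,1}$ with constant label $m$ such that $\xi'_1=\xi'_3=\xi'_5=\xi'_7$, while $\xi_0',\xi'_2,\dots,\xi'_8$ span $\R^{4,1}$. A generic Darboux transform extends it to a Moutard net with $8\times1$ faces. Suppose that $\xi'=A\hat\xi$ for a net $\xi$ in $\R^{3,1}$. Lemma \ref{lem:darboux}(a), applied at the vertices $2,4,6$, gives $\xi_1=\xi_3=\xi_5=\xi_7$. Then every parallel section, and hence $R(m)$, takes a single value at these four vertices. By the same lemma, $\xi'_0,\xi'_2,\dots,\xi'_8$ lie in the hyperplane $AR(m)_1\R^{3,1}$, a contradiction.
\end{rem}

\begin{rem}
In Theorem \ref{thm:rect} the function $\phi$ is the Gauss map of the surface. In Theorem \ref{thm:omega} it is not determined by the surface, and the number $2n$ of terms is only claimed to have the right order. To see that it does, fix a labelling. The nonresonant Moutard nets in $\R^{4,1}$ form a manifold of dimension $3n+4$. The data of the representation are $\xi$, the $K$ parameters, the $K$ null lines $\spn{P_a+c^a}$ and $A$, which amount to $(2n+3)+4K+10$ real variables. By Sard's theorem, almost every net requires $K\ge(n-9)/4$. We do not know the optimal constant between $1/4$ and $2$.
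\end{rem}

\end{document}
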